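# A short proof of Wendt's theorem on the homology of GL₃ over an affine elliptic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wendt described the homology of $GL_3(k[C])$, for $C$ an affine elliptic curve over a field $k$, in terms of a graph of groups and the Steinberg module. His argument computes, bundle by bundle, the action of the vertex stabilizers on their links in the Bruhat–Tits building. We give a complete proof, over every field, without these computations. It uses two dimension counts, one deformation retraction and the Krull–Schmidt theorem.

## 1. Introduction

### The theorem

Let $E$ be an elliptic curve with origin $o$ over an arbitrary field $k$. Put
$$C=E\smallsetminus\{o\},\qquad A=k[C],\qquad K=k(E),\qquad G=GL_3(A).$$
Let $X$ be the Bruhat–Tits building of $K^3$ at $o$. It is contractible, and its simplices are chains of vector bundles on $E$ extending $A^3$. The *parabolic subcomplex* $P\subset X$ consists of the simplices that have a non-scalar endomorphism. Let $\Delta$ be the spherical building of $k^3$, and let $\mathrm{St}=H_1(\Delta)$ be the Steinberg module.

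Each closed point $y\in E$ gives a stable bundle $L_y$ of degree $0$ and rank $\deg y$ (see §2). For rational $y$ it is $\mathcal O(y-o)$. For an effective divisor $D=\sum y_i$, put
$$B_D=\bigoplus L_{y_i},\qquad G_D=\operatorname{Aut}B_D .$$

The *Hecke graph* $\Gamma$ is the bipartite graph with vertex set $E(k)\sqcup|3o|$ and an edge $(x,D)$ whenever $x\in D$. Here $|3o|\cong\mathbb P^2(k)$ is the set of effective divisors linearly equivalent to $3o$. Via $(x,D)\mapsto D-x$, the edges correspond to the effective divisors of degree 2.

We make $\Gamma$ a graph of groups $\mathcal G$. The vertex $D$ carries $G_D$. The vertex $x$ and the edge $(x,D)$ carry $T=k^\times\times k^\times$, which acts by scalars on the two summands of $B_D=L_x\oplus B_{D-x}$. Let $B\mathcal G$ be the associated graph of classifying spaces.

**Theorem.** *Let $\Lambda$ be an abelian group of constant coefficients.*

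1. *There is a homotopy equivalence $\mu:\Gamma\to G\backslash P$, simplicial after subdivision. It sends $D$ to $B_D$, and $x$ to the sum of $L_x$ and a stable bundle of rank 2 and degree 1.*

2. *Suppose that $k$ is infinite or that $\operatorname{char}k$ is invertible on $\Lambda$. Then $\mu$ lifts to a $\Lambda$-homology isomorphism $B\mathcal G\to EG\times_GP$. Hence there is a long exact sequence*
$$\cdots\to\bigoplus_{(x,D)}H_n(T;\Lambda)\to\bigoplus_xH_n(T;\Lambda)\oplus\bigoplus_DH_n(G_D;\Lambda)\to H_n^G(P;\Lambda)\to\cdots .$$
*The same holds with all groups divided by $k^\times$. In that case the last term is $H_n(G/k^\times;\Lambda)$ for $n\ge3$.*

3. *The space $G\backslash X$ is obtained from a contractible subcomplex by attaching a cone on $\Delta$. Moreover*
$$G\backslash X\simeq\Sigma\Delta,\qquad (G\backslash X)/(G\backslash P)\simeq\Sigma\Delta\vee\Sigma\Gamma .$$

4. *In the long exact sequence $\cdots\to H_n^G(P;\Lambda)\to H_n(G;\Lambda)\to H_n^G(X,P;\Lambda)\to\cdots$ one has*
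$$H_n^G(X,P;\Lambda)\cong\big((\mathrm{St}\oplus H_1(\Gamma))\otimes H_{n-2}(k^\times;\Lambda)\big)\oplus\big(\widetilde H_0(\Gamma)\otimes H_{n-1}(k^\times;\Lambda)\big).$$

For $k=\mathbb F_q$ all stabilizers are finite, so (3) gives $\dim H_2(G;\mathbb Q)=q^3$.

### Previous work and what is new

The rank two case is due to Takahashi [Ta] and Knudson [Kn, §4.5]. Up to the corrections listed below, the theorem is due to Wendt [W1, Theorems 3.3, 3.4, 4.1, 4.2 and Corollary 3.5]. He describes the proof as "a long list of tedious linear algebra computations": one lists all non-stable bundles and determines the action of each automorphism group on the link. The computations are not printed in [W1]. The sequel [W2] recalls the results and notes that the computations had not been checked independently. I know of no other proof.

Two recent papers treat related parts of such actions. Arenas-Carmona, Bravo and Saavedra [ABS] describe the split part of a quotient building. Böckle and Chinthalagiri Venkata [BV] describe the locus of non-trivial stabilizers for principal congruence subgroups.

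What is new here is the proof. It has three ingredients.

* A Riemann–Roch count shows that every simplex outside $P$ has a stable vertex (Lemma 2). A second count identifies the neighbours of a stable bundle of degree one (Lemma 3). No other link is computed.
* A single retraction removes the simplices whose indecomposable summands have nonzero nilpotent endomorphisms (Lemma 4). These simplices are never classified.
* The Krull–Schmidt theorem then produces the graph of groups (§5).

We use neither reduction theory nor the rank two theorem.

Several ideas are borrowed. Pushing lattices towards a rational subspace goes back to Quillen and Grayson [Gr]. The normalizer argument in Lemma 4 is modelled on the removal of non-radical $p$-subgroups by Bouc [Bo] and Thévenaz–Webb [TW]. Lemma 3 is a relative of the parametrization of regular bundles by Friedman–Morgan–Witten [FMW]. Step 1 of §5 follows the treatment of $k[t]$ by Soulé [So] and Knudson [Kn].

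### Comparison with the wording of [W1]

Three points in [W1] need adjusting.

* There $P$ is defined by non-central stabilizers. This agrees with our definition for $k\ne\mathbb F_2$. Over $\mathbb F_2$, a sum of three distinct line bundles of degree 0 has no non-trivial automorphism. Our definition is what makes every non-stable vertex lie in $P$, as [W1] asserts.
* The formula in [W1, Theorem 4.2] has a summand $H_n(k^\times)$, which cannot occur because $H_0^G(X,P)=0$. It also omits $\widetilde H_0(\Gamma)$. This group is free on the divisors in $|3o|$ that are closed points of degree 3; compare [W2, Remark 3.4].
* [W1, Theorem 4.1] realizes $\Sigma\Delta$ as the union of the stars of the two stable vertices. Read literally, the inclusion of this union is not an equivalence (see the final remark). The correct description by two cones is given in §6.

## 2. Preliminaries

### Vector bundles

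Write $V(m)=V\otimes\mathcal O(m\,o)$ and $h(V)=\dim\operatorname{End}V$. For bundles of ranks $r,r'$ and degrees $d,d'$, Serre duality and Riemann–Roch give
$$\operatorname{Ext}^1(V,V')=\operatorname{Hom}(V',V)^*,\qquad \dim\operatorname{Hom}(V,V')-\dim\operatorname{Hom}(V',V)=rd'-r'd. \tag{RR}$$

We use Atiyah's classification [At] in the following form. It holds over any field; see [BS, §1].

* **(F1)** Harder–Narasimhan filtrations split. In particular, indecomposable bundles are semistable.
* **(F2)** If $\gcd(r,d)=1$, there is exactly one semistable bundle of rank $r$ with a given determinant of degree $d$. It is stable and has $h=1$.
* **(F3)** Semistable bundles of degree 0 form an abelian category equivalent to that of torsion sheaves. If the torsion sheaf has divisor $D$, the bundle has rank $r=\deg D$ and determinant $\mathcal O(D-r\,o)$.

Let $F_D$ be the bundle corresponding to $\mathcal O_D$, and put $L_y=F_y$. Then $\operatorname{End}L_y=k(y)$. The bundle corresponding to $\bigoplus\mathcal O_{m_iy_i}$ has
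$$h=r+2\sum_{i<j,\ y_i=y_j}\min(m_i,m_j)\deg y_i. \tag{2.1}$$
Thus $h\ge r$, with equality exactly for the bundles $F_D$.

### The building

A *parabolic bundle* $z=(V_s)_{s\in\mathbb R}$ is an increasing, right-continuous family of vector bundles on $E$, all extending the same projective $A$-module, with $V_{s+1}=V_s(1)$. Morphisms are $A$-linear maps compatible with every $V_s$. Hom spaces are finite-dimensional and idempotents split, so the Krull–Schmidt theorem holds.

The *shift* of $z$ by $t\in\mathbb R$ is $z(t)=(V_{s+t})_s$. We regard a vector bundle $V$ as the family $V(\lfloor s\rfloor)$. Then
$$\operatorname{Hom}(V(t),V'(t'))=\operatorname{Hom}(V,V'(\lfloor t'-t\rfloor)). \tag{2.2}$$

The standard description of the building by norms (cf. [GI]) reads as follows. The building of a projective $A$-module is the space of parabolic bundles extending it, modulo shift. The point $z$ lies in the open simplex spanned by the classes of the $V_s$. The apartment of a $K$-basis $(v_i)$ consists of the families with stalks $\bigoplus_i\mathfrak m_o^{-\lfloor s+c_i\rfloor}v_i$ at $o$. The $c_i$, up to a common constant, are affine coordinates on it.

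The algebra $\operatorname{End}z$ consists of the endomorphisms of $V_0$ that preserve a flag in the fibre at $o$. It is constant on open simplices and can only grow on their faces.

A bundle is free over $C$ exactly when its determinant is some $\mathcal O(d\,o)$. The $G$-orbits in $X$ are the isomorphism classes, up to shift, of rank 3 parabolic bundles that are free over $C$. Since $G$ preserves degrees, the stabilizer of $z$ is $\operatorname{Aut}z$, and it fixes the simplex of $z$ pointwise.

Call $z$ *simple* if $\operatorname{End}z=k$.

**Lemma 1.** *An indecomposable parabolic bundle $z$ of rank $r\le3$ is of one of the following kinds:*

* *(a) $z\cong L_y(t)$ for a closed point $y$;*
* *(b) $r\ge2$ and $z$ is simple;*
* *(c) $\operatorname{End}z=k\oplus N$ with $N$ a nonzero nilpotent ideal.*

*Proof.* The algebra $\operatorname{End}z$ is local. Let $N$ be its radical and $\kappa$ its residue division algebra.

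If $N\neq0$, the filtration of the generic fibre by the kernels of the powers of $N$ has at least two layers. One layer is therefore a line. So $\kappa$ embeds in $K$, whence $\kappa=k$.

If $N=0$, then $\dim_k\kappa$ divides the length of each jump of $(V_s)$, and these lengths add up to $r$ over one period. Outside case (b), it follows that $\dim_k\kappa=r$ and that $z$ is a shift of a vector bundle. This bundle is semistable by (F1), and its degree is divisible by $r$ by (F2). Now (F3) gives (a). ∎

## 3. Two dimension counts

By (F1)–(F3), a vector bundle of rank $r\in\{2,3\}$ is simple exactly when it is stable of degree prime to $r$.

**Lemma 2.** *A parabolic bundle $z=(V_s)$ of rank $r\in\{2,3\}$ is simple if and only if some $V_s$ is simple. In particular, $P$ is the full subcomplex of $X$ on the non-simple vertices.*

*Proof.* First, $h(V)\equiv\deg V\pmod 2$ in rank 2, and $h(V)$ is odd in rank 3. For indecomposable $V$ this follows from (F1), (F2) and (2.1). For decomposable $V$ it then follows from the congruence
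$$h(V_1\oplus V_2)\equiv h(V_1)+h(V_2)+r_1d_2+r_2d_1 \pmod 2,$$
a consequence of (RR). In particular, a non-simple bundle has $h\ge r$.

The "if" direction is clear. Conversely, we show that a simplex with no simple vertex has a non-scalar endomorphism.

An edge can be written as $V\subset V'$ with colength one. A nonzero map $V'\to V$ is a non-scalar endomorphism of the edge. If there is no such map, then $\dim\operatorname{Hom}(V,V')=r$ by (RR). This space contains $\operatorname{End}V$ and $\operatorname{End}V'$, both of dimension at least $r$. So the two algebras coincide, and the edge is not simple.

Now let $r=3$, and suppose that a triangle with no simple vertex is simple. Write it as a bundle $V$ with the standard flag in its fibre at $o$. By the case of edges, there are $a,b\in\operatorname{End}V$ such that $a$ preserves the line but not the plane, and $b$ preserves the plane but not the line. Their matrices on the fibre satisfy
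$$a_{21}=a_{31}=0\ne a_{32},\qquad b_{31}=b_{32}=0\neq b_{21},\qquad (ab)_{31}=a_{32}b_{21}\ne0 .$$
So the map $\operatorname{End}V\to k^3$ recording the entries below the diagonal is onto. Its kernel is the endomorphism algebra $k$ of the triangle. Hence $h(V)=4$, contradicting the parity statement. ∎

**Lemma 3.** *Let $S$ be stable of rank $r$ and degree 1. The subsheaves $F\subset S$ with $S/F\cong k(o)$ correspond bijectively to the effective divisors $D$ with $\mathcal O(D-r\,o)\cong(\det S)(-1)$. The subsheaf corresponding to $D$ is isomorphic to $F_D$.*

*Proof.* By stability, every proper subsheaf of $S$ has degree at most 0. For $F$ semistable of degree 0, (RR) gives $\operatorname{Ext}^1(F,S)=0$ and $\dim\operatorname{Hom}(F,S)=\operatorname{rk}F$.

A subsheaf $F\subset S$ of colength one is therefore semistable of degree 0. Since $\operatorname{End}F\subset\operatorname{Hom}(F,S)$, formula (2.1) forces equality and shows that $F\cong F_D$ for some $D$. The equality says that every map $F\to S$ has image in $F$. So no other subsheaf of $S$ is isomorphic to $F_D$. If $S/F\cong k(o)$, taking determinants gives the condition on $D$.

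Conversely, let $D$ be as stated. In the category of (F3), the minimal nonzero subobjects of $F_D$ are one copy of $L_y$ for each $y\in D$. Since $\operatorname{Hom}(-,S)$ is exact on this category, some $f:F_D\to S$ is nonzero on all of them.

If $f$ were not injective, its image would be a proper subsheaf of $S$ and a quotient of $F_D$, hence of degree 0. Its kernel would then have degree 0 and would contain some $L_y$, which is impossible. So $f$ is injective. Its cokernel has length one, and determinants show that it is $k(o)$. ∎

For $x\in E(k)$, let $S_x$ be the stable bundle of rank 2 with determinant $L_x^{-1}(1)$. Let $J_x$ be its closed star in the tree of the module $S_x|_C$. By Lemma 3, the edges of $J_x$ are
$$F_{D-x}\subset S_x\qquad(D\in|3o|,\ x\in D).$$
They correspond to the edges of $\Gamma$ at $x$. We normalize shifts continuously on $J_x$ so that its vertices are these vector bundles.

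## 4. Removing nilpotent endomorphisms

Call $z\in X$ *bad* if it has an indecomposable summand of kind (c). Call $Y\subset X$ *saturated* if $z\in Y$ and $\operatorname{End}z\subset\operatorname{End}z'$ imply $z'\in Y$. Here the algebras are compared inside $M_3(A)$. Saturated sets are subcomplexes.

**Lemma 4.** *Let $Y'\subset Y$ be saturated $G$-invariant subsets of $X$ such that every point of $Y\smallsetminus Y'$ is bad. Then $Y'$ is a $G$-equivariant deformation retract of $Y$.*

*Proof.* **Strata.** Let $\mathcal R(z)\subset M_3(K)$ be the $K$-span of $\operatorname{End}z$, and put
$$Y_m=Y'\cup\{z\in Y:\dim_K\mathcal R(z)\ge m\}.$$
Then $Y_1=Y$ and $Y_{10}=Y'$, so it suffices to retract $Y_m$ onto $Y_{m+1}$. Their difference is the disjoint union of the strata
$$\Omega=\{z\in Y\smallsetminus Y':\mathcal R(z)=\mathcal R\},\qquad\dim_K\mathcal R=m.$$
Fix a nonempty stratum, and define subcomplexes
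$$\widehat\Omega=\{z\in X:\operatorname{End}z\supset\operatorname{End}z_0\text{ for some }z_0\in\Omega\},\qquad \partial\Omega=\widehat\Omega\smallsetminus\Omega=\widehat\Omega\cap Y_{m+1}.$$
Let $H\subset G$ be the normalizer of $\mathcal R$. It suffices to deformation retract $\widehat\Omega$ onto $\partial\Omega$, $H$-equivariantly. We can then transport the retraction to the conjugate strata.

**The algebra $\mathcal R$.** A point $z_0\in\Omega$ is indecomposable or is a sum of indecomposables of ranks 2 and 1. Let $e_i$ be the projections onto these summands, with $e_1$ belonging to the summand of kind (c). The summands have distinct ranks, so maps between different summands lie in the radical $N$ of $\operatorname{End}z_0$. Hence
$$\operatorname{End}z_0=\bigoplus ke_i\oplus N,\qquad\mathcal R=\bigoplus Ke_i\oplus\mathcal N,$$
where $\mathcal N=KN$ is the radical of $\mathcal R$. Moreover $e_1\mathcal Ne_1\neq0$.

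Let $\ell$ be least with $e_1\ker\mathcal N^\ell\neq0$, and put $W=\ker\mathcal N^\ell\subset K^3$. This subspace is invariant under $\mathcal R$ and $H$. By minimality of $\ell$, the space $e_1W$ is killed by $e_1\mathcal Ne_1$. Thus $0\ne e_1W\ne e_1K^3$.

Since $A$ is Dedekind, we can choose a projection of each $e_iA^3$ onto $W\cap e_iA^3$. Their sum $\pi\in M_3(A)$ is a projection onto $W$. We have $\pi\notin\mathcal R$, because the local ring $e_1\mathcal Re_1$ cannot contain the non-trivial idempotent $e_1\pi$.

**Claim.** If $z\in\widehat\Omega$ and $\operatorname{End}z\not\subset\mathcal R$, then some $a\in\operatorname{End}z\smallsetminus\mathcal R$ preserves $W$.

Choose $z_0\in\Omega$ with $\operatorname{End}z_0\subset\operatorname{End}z$, and take $e_i$ and $N$ for this $z_0$. The $\operatorname{End}z_0$-bimodule $\operatorname{End}z/(\mathcal R\cap\operatorname{End}z)$ is nonzero and $N$ is nilpotent. So the bimodule has a nonzero element killed by $N$ on both sides. Taking one of its blocks, we obtain
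$$a=e_iae_j\in\operatorname{End}z\smallsetminus\mathcal R\qquad\text{with}\qquad Na\subset\mathcal R,\quad aN\subset\mathcal R.$$

We show that $Na\subset\mathcal N$. The off-diagonal blocks of $\mathcal R$ lie in $\mathcal N$, so it suffices to show that $na$ is nilpotent for $n\in e_jNe_i$. If it is not, then neither is $an$. These elements are then units of the local rings $e_j\mathcal Re_j$ and $e_i\mathcal Re_i$, so $n:e_iK^3\to e_jK^3$ is bijective. This is impossible for $i\ne j$ because the ranks differ, and for $i=j$ because $n$ is nilpotent.

Therefore $\mathcal N^\ell a\subset\mathcal N^\ell$, and $aW\subset W$. This proves the claim.

**The flow.** For $t\ge0$ and $z=(V_s)$, put
$$\phi_t(z)=\big(V_s+(V_{s+t}\cap W)\big)_s .$$
Each simplex lies in the apartment of a basis that contains a basis of $W$. To get one, lift a basis of the fibre adapted to both the flag and the fibre of $V_0\cap W$. In this apartment, $\phi_t$ adds $t$ to the coordinates $c_i$ with $v_i\in W$. So $\phi$ is continuous and $\phi_0=\mathrm{id}$. The flow commutes with $H$ and has two further properties.

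* (i) An endomorphism of $z$ that preserves $W$ is an endomorphism of $\phi_t(z)$.
* (ii) For large $t$ we have $\pi\in\operatorname{End}\phi_t(z)$, uniformly for $z$ in a simplex.

Property (i) is clear from the definition. For (ii), the matrix of $\pi$ in the basis above is $\left(\begin{smallmatrix}1&*\\0&0\end{smallmatrix}\right)$, and the pole order allowed in the block $*$ tends to infinity with $t$.

By (i), the flow preserves $\widehat\Omega$. It also preserves $\partial\Omega$. Indeed, let $z\in\partial\Omega$. If $\operatorname{End}z\not\subset\mathcal R$, apply the claim and (i). Otherwise $\mathcal R(z)=\mathcal R$, so $z\in Y'$, and then $\phi_t(z)\in Y'$ by (i) and saturation. Finally, by (ii), the flow carries every compact subset of $\widehat\Omega$ into $\partial\Omega$.

It follows that $\partial\Omega\to\widehat\Omega$ is a weak equivalence on the fixed points of every subgroup of $H$. The equivariant Whitehead theorem gives the deformation retraction. ∎

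## 5. The graph of groups: proof of (1) and (2)

We need the standard fact that triangular groups have the homology of their diagonal.

**Lemma 5.** *Assume the hypothesis of (2). Let $R$ be a finite-dimensional $k$-algebra, and let $1=\sum e_i$ be a sum of nonzero orthogonal idempotents with $e_iRe_j=0$ for $i>j$. Then $\prod(e_iRe_i)^\times\to R^\times$ is a $\Lambda$-homology isomorphism, also after dividing by $k^\times$.*

*Proof.* By induction we may assume there are two blocks. The group is then $M\rtimes H$ with $M=e_1Re_2$. In both versions, the diagonal group $H$ has a central subgroup $\{ce_1+e_2\}\cong k^\times$ acting on $M$ by scalars.

If $\operatorname{char}k$ is invertible on $\Lambda$, then $H_j(M;\Lambda)=0$ for $j>0$, and we are done.

If $k$ is infinite, we use Suslin's vanishing theorem ([NS, §1]; see also [Kn, §2.2]). It says that $H_*(k^\times;H_j(M;\mathbb F))=0$ for every $k$-vector space $M$, every prime field $\mathbb F$ and every $j>0$. The Hochschild–Serre spectral sequences for $k^\times\subset H$ and $M\subset M\rtimes H$ give the assertion for all prime fields, hence for all $\Lambda$. ∎

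We prove (1) and (2) together. Let $[Y/H]$ denote the orbit space for (1), and the Borel construction for (2). An *equivalence* means a homotopy equivalence for (1), and a $\Lambda$-homology isomorphism for (2). We use the following form of excision.

> Let $Y'\subset Y$ be $G$-subcomplexes of $X$, and let $Z_i\subset Y$ be subcomplexes invariant under subgroups $H_i\subset G$. Suppose that $\coprod H_i\backslash(Z_i\smallsetminus Y')\to G\backslash(Y\smallsetminus Y')$ is bijective. For (2), suppose also that $(H_i)_z\to G_z$ is a homology isomorphism for all $z\in Z_i\smallsetminus Y'$. Glue the spaces $[Z_i/H_i]$ to $[Y'/G]$ along $[(Z_i\cap Y')/H_i]$. The result maps to $[Y/G]$ by an equivalence.

For orbit spaces, this map is an isomorphism of cell complexes. For Borel constructions, it induces an isomorphism on the first page of the relative isotropy spectral sequences.

### Step 1. Sums of bundles of kind (a)

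Let $Q\subset X$ be the set of points all of whose indecomposable summands are of kind (a). For $D=\sum y_i\in|3o|$, trivialize $B_D$ over $C$ and put
$$\mathbb A_D=\Big\{\bigoplus L_{y_i}(t_i):t_i\in\mathbb R\Big\}\subset X .$$
The ring $\mathcal O_{E,o}\otimes_kk(y)$ is a discrete valuation ring with the same uniformizer as $\mathcal O_{E,o}$. So the $k(y)$-stable lattices in the generic fibre of $L_y$ are all homothetic. Hence $\mathbb A_D$ is exactly the set of points whose endomorphism algebra contains $\prod k(y_i)$, and it is saturated. By determinants and Krull–Schmidt, $Q$ is the disjoint union of the saturated sets $Q_D=G\,\mathbb A_D$.

Put $Z_D=G_D\,\mathbb A_D$. Geodesic contraction to $B_D$, which rescales the $t_i$, contracts $Z_D$ equivariantly for $G_D$.

By Krull–Schmidt, two points of $\mathbb A_D$ in the same $G$-orbit differ by a permutation of isomorphic summands of $B_D$. Such a permutation lies in $G_D$. So $G_D\backslash Z_D\to G\backslash Q_D$ is bijective.

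For $z\in\mathbb A_D$, group the summands according to the value of $t_i$. By (2.2), $\operatorname{End}z$ is block triangular, and its diagonal blocks lie in $\operatorname{End}B_D$. Apply Lemma 5 to $\operatorname{End}z$ and to $\operatorname{End}z\cap\operatorname{End}B_D$. It shows that $(G_D)_z\to G_z$ is a homology isomorphism.

By excision with $Y'=\emptyset$, the vertices $B_D$ give an equivalence
$$\coprod_D[\mathrm{pt}/G_D]\longrightarrow[Q/G].$$

### Step 2. Bad points

Consider the saturated $G$-invariant sets $Q\subset Q'\subset P'\subset P$, where
$$Q'=Q\cup\{L\oplus w:\operatorname{rk}L=1,\ w\text{ not simple}\},\qquad P'=Q\cup\{\text{decomposable points}\}.$$
By Lemma 1, all points of $Q'\smallsetminus Q$ and of $P\smallsetminus P'$ are bad. By Lemma 4, the inclusions $Q\subset Q'$ and $P'\subset P$ are $G$-homotopy equivalences. In particular, we have an equivalence
$$\coprod_D[\mathrm{pt}/G_D]\longrightarrow[Q'/G]. \tag{5.1}$$

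### Step 3. The remaining points

The points of $P'\smallsetminus Q'$ are the sums $z=L_x(t)\oplus w$ with $w$ simple of rank 2. Trivialize $L_x\oplus S_x$ over $C$ and consider the subcomplex
$$Z_x=\{L_x(t)\oplus w: t\in\mathbb R,\ w\in J_x\}\cong\mathbb R\times J_x .$$
The torus $T$ fixes it pointwise, and $Z_x\cap Q'=\mathbb R\times\partial J_x$.

If $z=L_x(t)\oplus w$ lies in $P'\smallsetminus Q'$, then by Lemma 2 and (F2), $w$ is isomorphic up to shift to a point of the open star of $S_x$. This point is unique because $\operatorname{Aut}S_x=k^\times$. By Krull–Schmidt, the map
$$\coprod_x(Z_x\smallsetminus Q')\to G\backslash(P'\smallsetminus Q')$$
is therefore bijective.

There cannot be nonzero maps in both directions between $L_x(t)$ and a simple $w$, since their composite would be a rank one endomorphism of $w$. So $\operatorname{End}z$ is triangular with diagonal $k\times k$. By Lemma 5, $T\to G_z$ is a homology isomorphism.

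Apply excision, and contract the factor $\mathbb R$ to a fixed integer $m$. With Step 2 we obtain an equivalence
$$[Q'/G]\ \cup\ \coprod_x\big(J_x\times[\mathrm{pt}/T]\big)\longrightarrow[P/G]. \tag{5.2}$$
Here $J_x$ is embedded as $L_x(m)\oplus J_x$, and it is attached at its ends $L_x(m)\oplus F_{D-x}$.

### Step 4. The attaching maps

Take $m=0$. If $D-x$ is reduced, the end $L_x\oplus F_{D-x}$ is isomorphic to $B_D$. Otherwise $D-x=2y$, and the tree contains the path
$$F_{2y}\ \subset\ F_{2y}+L_y(1)\ \cong\ L_y(1)\oplus L_y\ \supset\ L_y\oplus L_y,$$
where the isomorphism comes from (F1). By Lemma 2, no point of this path is simple. Adding $L_x$ gives a $T$-fixed path in $Q'$ from the end to a vertex isomorphic to $B_D$.

In both cases, an element of $G$ carries the final vertex to $B_D$ and conjugates $T$ to the edge group of $(x,D)$. So the attaching map in (5.2) is homotopic to
$$[\mathrm{pt}/T]\to[\mathrm{pt}/G_D]\to[Q'/G].$$

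Define $\mu$ on the edge $(x,D)$ by the corresponding edge of $L_x\oplus J_x$, followed by the path above if $D-x=2y$. By (5.1) and (5.2), the resulting map from the double mapping cylinder of
$$\coprod_x[\mathrm{pt}/T]\longleftarrow\coprod_{(x,D)}[\mathrm{pt}/T]\longrightarrow\coprod_D[\mathrm{pt}/G_D]$$
to $[P/G]$ is an equivalence. This cylinder is $\Gamma$ in case (1) and $B\mathcal G$ in case (2). The long exact sequence is its Mayer–Vietoris sequence.

The argument applies verbatim to the groups modulo $k^\times$. The group $G/k^\times$ acts freely outside $P$, and $\dim X=2$. So $H_n^{G/k^\times}(X,P;\Lambda)=0$ for $n\geq3$, which gives the last assertion of (2). ∎

## 6. The stable vertices: proof of (3) and (4)

By (F2), $X$ has two orbits of simple vertices, represented by stable bundles $V$ and $V'$ of degrees 1 and 2. Their stabilizers are $k^\times$ and act trivially on their links. These links are copies of $\Delta$.

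**Proposition 6.** *The graph $\Gamma_V=\operatorname{Lk}(V)\cap P$ is isomorphic to $\Gamma$, and the map $\Gamma_V\to G\backslash P$ is a homotopy equivalence.*

*Proof.* By Lemma 3, the neighbours of $V$ of degree 0 are subsheaves $V_D\cong F_D$, one for each $D\in|3o|$. All of them lie in $P$.

For $x\in E(k)$ we have $\dim\operatorname{Hom}(L_x,V)=1$, so $V$ contains a unique copy of $L_x$. Proper subsheaves of $V$ have degree at most 0. Hence $L_x$ is a subbundle and $V/L_x$ is stable, so $V/L_x\cong S_x$. By (F1),
$$V^x:=V+L_x(1)\cong L_x(1)\oplus S_x$$
is a non-simple neighbour of degree 2.

There are no others. A destabilizing subsheaf of a neighbour of degree 2 has slope greater than $2/3$. It has degree at most 1, because it meets $V$ in degree at most 0. So it is some $L_x(1)$, and the neighbour is $V^x$.

The vertices $V^x$ and $V_D$ are adjacent if and only if $V^x\subset V_D(1)$. This means $L_x\subset V_D$, that is, $x\in D$. By Lemma 2, $\Gamma_V\cong\Gamma$.

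We now compare this graph with (5.2) for $m=1$. By (5.1) and Step 4, the space $G\backslash Q'$ has one contractible component for each $D$. That component contains $B_D$ and the lines $\{L_x(t)\oplus F_{D-x}:t\in\mathbb R\}$.

For an edge $(x,D)$, put $U=V_D+L_x(1)$. The chain $V_D\subset U\subset V^x$ is a triangle with no simple vertex, so it lies in $P$. Push the edge across this triangle, so that its midpoint goes to $U$.

A retraction $V^x\to L_x(1)$ restricts to $U$. It identifies the half-edge $U\subset V^x$ with
$$L_x(1)\oplus(F_{D-x}\subset S_x).$$
So the half-edges at $x$ map isomorphically onto the copy of $J_x$ in (5.2).

It remains to move the union of $D$ and its half-edges into $G\backslash Q'$.

* If $D$ has no rational point, this union is the single vertex $V_D\cong B_D$.
* If $D=3x$, then $D$ is a leaf, and we contract its half-edge to $U$.
* Otherwise $D$ has a rational point $y$ of multiplicity one, so $V_D\cong L_y\oplus F_{D-y}$ lies in $Q'$. Every endomorphism of $V_D$ preserves the unique copy of $L_x$, and hence preserves $U$. Since $Q'$ is saturated, it contains each half-edge $V_D\subset U$.

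In every case this contractible union maps into the contractible component of $G\backslash Q'$ indexed by $D$. The gluing lemma for homotopy equivalences and (5.2) finish the proof. ∎

**Proof of (3).** Let $X'\subset X$ be the complement of the open stars of the vertices in the orbit of $V'$. The vertices of a simplex have distinct degrees modulo 3, so a simplex contains at most one vertex of each simple orbit. Lemma 2 therefore gives
$$G\backslash X'=(G\backslash P)\cup_{\Gamma_V}\operatorname{Cone}(\Gamma_V),\qquad G\backslash X=(G\backslash X')\cup_\Delta\operatorname{Cone}(\Delta),$$
with cone points $V$ and $V'$.

By Proposition 6, $G\backslash X'$ is contractible. Hence $G\backslash X\simeq\Sigma\Delta$. The inclusion of $G\backslash P$ in $G\backslash X$ factors through $G\backslash X'$, so it is null-homotopic. Its cofibre is therefore $\Sigma\Delta\vee\Sigma\Gamma$. ∎

**Proof of (4).** By (3), the integral homology of the pair $(G\backslash X,G\backslash P)$ is $\mathrm{St}\oplus H_1(\Gamma)$ in degree 2 and $\widetilde H_0(\Gamma)$ in degree 1. These groups are free, and the homology vanishes in all other degrees.

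Let $X^s$ be the full subcomplex on the simple vertices. It is a graph, because no vertex of degree divisible by 3 is simple. By Lemma 2, $P$ and $X^s$ are full subcomplexes on complementary sets of vertices. So $X^\circ=X\smallsetminus P$ deformation retracts equivariantly onto $X^s$, and $X\smallsetminus X^s$ onto $P$. By excision we may replace $(X,P)$ by $(X^\circ,X^\circ\smallsetminus X^s)$, both equivariantly and in the quotient.

The map $EG\times_GX^\circ\to G\backslash X^\circ$ is a fibre bundle with fibre $Bk^\times$, and its base has the homotopy type of a graph. The fundamental group of each component of the total space is thus a central extension of a free group by $k^\times$. Such an extension is a direct product. So the total space maps to $Bk^\times$ by a map that is an equivalence on fibres, and the bundle is fibre homotopy trivial. Consequently
$$H_*^G(X,P;\Lambda)\cong H_*\big((G\backslash X,G\backslash P)\times Bk^\times;\Lambda\big).$$
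The Künneth formula gives (4). ∎

**Remark.** Let $\mathfrak S\subset G\backslash X$ be the union of the closed stars of the two simple vertices. It contains all cells outside $G\backslash P$. It meets $G\backslash P$ in $\Gamma_V\cup\Gamma_V^\vee$, where $\Gamma_V$ embeds in the quotient and $\Gamma_V^\vee$ is obtained by dualizing all bundles. By (2.1), these two graphs share all the vertices $F_D$. They share no others, since the remaining vertices have different degrees modulo 3. Proposition 6 gives
$$H_2(G\backslash X,\mathfrak S)\cong H_2(G\backslash P,\Gamma_V\cup\Gamma_V^\vee)\cong H_1(\Gamma_V\cup\Gamma_V^\vee,\Gamma_V)\ne0 .$$
So the inclusion of $\mathfrak S$ is not an equivalence, as stated in §1.
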